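\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ga}{\Gamma}
\newcommand{\tg}{\tau(\Gamma)}
\newcommand{\elg}{\ell(\Gamma)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Convexity of the tau constant and sharp lower bounds]
{Convexity of the tau constant of a metrized graph and sharp lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the tau constant is a convex function of the edge lengths, and we use this to find the best constant in Baker and Rumely's lower bound for several classes of metrized graphs. Equal lengths are optimal on every edge-transitive graph. The best constant is $\frac{43}{972}$ in genus $4$, it is $\frac{1}{36}$ for graphs with no $K_4$ minor, and it is $\frac{\sqrt5-2}{12}$ for graphs with no $4$-wheel minor. We add a remainder term to the optimal inequality for all graphs. We show that the bound $\frac{1}{108}$ fails for cubic graphs of arbitrarily large girth whose edge lengths are arbitrarily close to equal. We also obtain the universal upper bound for the first eigenvalue which Baker and Rumely suggested.
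\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

The reduction of a curve over a non-archimedean field is described by a metrized graph $\ga$. Chinburg and Rumely \cite{CR} and Zhang \cite{Zh} developed potential theory on such graphs for use in intersection theory. The Green's function of the canonical measure is constant on the diagonal, and its value there is the tau constant $\tg$. Baker and Rumely \cite{BR} conjectured that
$$c_\tau:=\inf_{\ga}\frac{\tg}{\elg}$$
is positive, where $\elg$ is the total length.

Cinkir \cite{C1} determined how $\tg$ behaves under unions along one or two points and under substitution of graphs for edges. He showed that the infimum is not attained, and he proposed that $c_\tau=\frac1{108}$. A theorem of Baker \cite[Theorem 2.24]{C1} gives this bound when all edges have the same length and all valences are at least $3$. Cinkir proved Baker and Rumely's conjecture for edge connectivity at least $5$ in \cite{C2}, and he showed in \cite{C3} that hexagonal nets on a torus approach $\frac1{108}$. Later, de Jong and Shokrieh \cite{dJS} related $\tg$ to the second moment of the Voronoi cell of the tropical Jacobian. Recently Wang \cite{W} proved that $0<c_\tau\le \frac{59}{7260}<\frac1{108}$. What remains is the extremal problem: how small can $\tg/\elg$ be, and which graphs make it small?

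Our starting point is that $\tg$ is convex in the edge lengths (Theorem \ref{thm convex}). This follows quickly from the formula of de Jong and Shokrieh, and it allows us to symmetrize in every extremal problem on a fixed graph. We deduce that Baker's theorem holds for arbitrary lengths on edge-transitive graphs (Theorem \ref{thm transitive}), and we find the sharp bound in genus $4$ (Theorem \ref{thm genus}). For every class of graphs generated by substitutions along two points, we give a formula for the best constant in terms of the generators (Theorem \ref{thm classes}). We evaluate it for two minor-closed classes (Corollary \ref{cor minors}).

In the other direction, we show that Baker's theorem is unstable. It fails for vertex-transitive cubic graphs of any prescribed girth $n\ge4$, with two edge lengths whose ratio tends to $1$ as $n$ grows (Theorem \ref{thm girth}). A formula for the Wye-Delta transformation gives a remainder term in the inequality $\tg\ge c_\tau\elg$ (Theorem \ref{thm remainder}). It implies that nearly extremal cubic graphs have very unequal edge lengths. Finally, Baker and Rumely noted that their conjecture would follow from a universal upper bound for the first eigenvalue of the Laplacian. We prove the converse, so that this bound follows from Wang's theorem (Theorem \ref{thm eigen}).

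We do not determine $c_\tau$ itself. Statements from \cite{C1} are numbered as in its arXiv version.

\section{The tau constant as a function of the edge lengths}\label{sec convex}

In this section, we fix notation, recall two formulas for the tau constant, and prove convexity.

Let $G$ be a finite connected graph with $v$ vertices and with edges $e_1,\dots,e_e$. Loops and multiple edges are allowed. Its genus is $g=e-v+1$. A vector $L\in\RR^e_{>0}$ of edge lengths makes $G$ a metrized graph $\ga$, with resistance function $r(x,y)$. Let $p_i$, $q_i$ be the end points of $e_i$, and let $R_i\in[0,\infty]$ be the resistance between them in $\ga-e_i$. We set
$$k_i=\frac1{L_i+R_i},\qquad F_i=L_ik_i=1-\frac{r(p_i,q_i)}{L_i},\qquad
\kappa(p)=1-\frac12\sum_{e_i\sim p}(1-F_i).$$
Thus $k_i$ is the density of the canonical measure $\mu_{can}$ on $e_i$. Foster's identity says that
\begin{equation}\label{eqn foster}
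\sum_{i}(1-F_i)=v-1,\qquad\text{equivalently}\qquad \sum_p\kappa(p)=1.
\end{equation}

Fix a vertex $y$, and put $\rho(x)=r(x,y)$. By \cite[Lemma 2.4, Theorems 2.5 and 2.7]{C1}, we have $\tg=\frac14\int_\ga\rho'(x)^2dx$, the function $\rho$ satisfies $\rho''=-2k_i$ on $e_i$, and its outgoing slopes at a vertex $p\ne y$ add up to the valence of $p$ minus $2$. Integrating over each edge gives
\begin{equation}\label{eqn tau1}
\tg=\frac1{12}\sum_iL_iF_i^2+\frac14\sum_i\frac{(\rho(p_i)-\rho(q_i))^2}{L_i}.
\end{equation}
The mean slope of $\rho$ along $e_i$, starting from either end, is the initial slope minus $F_i$. Hence, for every vertex $p\ne y$,
\begin{equation}\label{eqn slopes}
\sum_{e_i=pq}\frac{\rho(q)-\rho(p)}{L_i}=-2\kappa(p).
\end{equation}
Summation by parts now turns (\ref{eqn tau1}) into
\begin{equation}\label{eqn tau2}
\tg=\frac1{12}\sum_iL_iF_i^2+\frac12\sum_p\kappa(p)\,r(p,y).
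\end{equation}

We will use that the tau constant is additive under one-point unions, and that a segment of length $L$ has tau constant $\frac L4$. We also need Cinkir's integral
$$A_{p,q,\ga}=\int_\ga j_x(p,q)\Big(\frac{d}{dx}j_p(x,q)\Big)^2dx\ \ge\ 0,$$
where $j$ is the voltage function.

Orient the edges. Let $H=H_1(G,\RR)\subset\RR^e$ be the space of flows, and let $\Lambda=H_1(G,\ZZ)$. Put $\|x\|_L^2=\sum_iL_ix_i^2$ and
$$I(L)=\int_{H/\Lambda}\ \min_{z\in\Lambda}\|x-z\|_L^2\,dx,$$
where $dx$ is the Haar measure of total mass $1$.

\begin{theorem}[\cite{dJS}]\label{thm djs}
For every $L\in\RR^e_{>0}$, we have $\ \tg=\frac14\elg-2I(L)$.
\end{theorem}

From now on we write $\tau(L)$ and $\ell(L)$ when $G$ is fixed. We allow some lengths to be $0$, with the meaning that those edges are contracted. Forgetting the coordinates of these edges maps $\Lambda$ onto the lattice of the contracted graph. Hence Theorem \ref{thm djs} holds for all $L\in\RR^e_{\ge0}$, and $\tau(L)$ is continuous there.

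\begin{theorem}\label{thm convex}
The function $\tau(L)$ is convex on $\RR^e_{\ge0}$. For $L\in\RR^e_{>0}$, let $V_L\subset H$ be the Voronoi cell of $\Lambda$ for the norm $\|\cdot\|_L$. Then
$$\frac{\partial\tau}{\partial L_i}(L)=\frac14-2\int_{V_L}x_i^2\,dx,
\qquad\text{and}\qquad
\tau(L')\ge\sum_iL_i'\,\frac{\partial\tau}{\partial L_i}(L)$$
for every $L'\in\RR^e_{\ge0}$.
\end{theorem}
\begin{proof}
For fixed $x$, the integrand in $I(L)$ is a minimum of linear functions of $L$. So $I$ is concave, and $\tau$ is convex by Theorem \ref{thm djs}. The cell $V_L$ is a fundamental domain for $\Lambda$. Therefore
$$I(L')\le\sum_iL_i'\int_{V_L}x_i^2\,dx,$$
with equality for $L'=L$. Thus the linear function $\sum_iL_i'\big(\frac14-2\int_{V_L}x_i^2dx\big)$ lies below $\tau(L')$ and touches it at $L$. By (\ref{eqn tau1}), $\tau$ is differentiable on $\RR^e_{>0}$, so this linear function is its differential at $L$.
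\end{proof}

The next corollary extends the identity \cite[Theorem 5.7]{C1}, which is the case $L'=L$.

\begin{corollary}\label{cor tangent}
Let $\ga$ be bridgeless, and let $\ga'$ be obtained from $\ga$ by changing the edge lengths from $L_i$ to $L_i'$. Then
$$\tau(\ga')\ge\frac{\ell(\ga')}{12}-\sum_i\frac{L_i'\,A_{p_i,q_i,\ga-e_i}}{(L_i+R_i)^2}.$$
\end{corollary}
\begin{proof}
By \cite[Lemma 5.10]{C1}, $\frac{\partial\tau}{\partial L_i}=\frac1{12}-\frac{A_{p_i,q_i,\ga-e_i}}{(L_i+R_i)^2}$. Now apply Theorem \ref{thm convex}.
\end{proof}

\begin{corollary}\label{cor average}
Let $\overline L$ be the average of $L$ over a group of automorphisms of $G$. Then $\ell(\overline L)=\ell(L)$ and $\tau(\overline L)\le\tau(L)$. If the group preserves a pair of vertices $\{p,q\}$, then $r(p,q)$ does not decrease when $L$ is replaced by $\overline L$.
\end{corollary}
\begin{proof}
The functions $\ell$ and $\tau$ are invariant, $\ell$ is linear, and $\tau$ is convex. By Thomson's principle, $r(p,q)$ is the minimum of $\|x\|_L^2$ over unit flows $x$ from $p$ to $q$. So it is concave in $L$, and it is invariant under the given group.
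\end{proof}

\section{How the tau constant changes under a Wye-Delta transformation}\label{sec wye}

Let $p$ be a point of valence $3$ in $\ga$. For small $a>0$, the points within distance $a$ of $p$ form a $Y$-shaped graph with three distinct end points $p_1,p_2,p_3$. Let $\ga_{p,a}$ be the graph obtained by replacing this $Y$ with a triangle on $p_1,p_2,p_3$ whose sides have length $3a$. The replacement does not change resistances between points outside the interior of the $Y$. In particular, it does not change the density of the canonical measure on the remaining edges.

\begin{proposition}\label{prop wye}
Let $k_1,k_2,k_3$ be the densities of $\mu_{can}$ on the three edges at $p$, and let $K=k_1+k_2+k_3$. Then $\ell(\ga_{p,a})=\elg+6a$ and
$$\tau(\ga_{p,a})=\tg+\frac{a^2K}{3}-\frac{a^3}{12}\Big(K^2-2\sum_{i=1}^3k_i^2\Big)\ \le\ \tg+\frac{a^2K}{3}.$$
\end{proposition}
\begin{proof}
Take $p_1,p_2,p_3$ as vertices, and let $e_i$ be the edge from $p$ to $p_i$. Choose an orthonormal basis $\omega_1,\dots,\omega_g$ of $H$, and put $w_i=(\omega_1(e_i),\dots,\omega_g(e_i))\in\RR^g$. Then $w_1+w_2+w_3=0$.

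By Thomson's principle, the resistance between the ends of a path is the length of the path minus the squared norm of its orthogonal projection to $H$. For the path $e_i$ this gives $k_i=|w_i|^2$. For the path from $p_2$ to $p_3$ through $p$, it gives
$$r(p_2,p_3)=2a-a^2|w_2-w_3|^2=2a-a^2(2K-3k_1).$$
So the side of the triangle opposite to $p_i$ has $F$-value $\frac13\big(1+a(2K-3k_i)\big)$. Note that $\sum_i(2K-3k_i)=3K$ and $\sum_i(2K-3k_i)^2=9\sum_ik_i^2$. Hence, in passing from $\ga$ to $\ga_{p,a}$, the first sum in (\ref{eqn tau1}) increases by
$$\frac a3\sum_i\big(1+a(2K-3k_i)\big)^2-a^3\sum_ik_i^2=a+2a^2K+2a^3\sum_ik_i^2 .$$

For the second sum, take $y=p_1$. The values of $\rho$ at the common vertices are the same in both graphs. We have
$$\sum_i\frac{(\rho(p_i)-\rho(p))^2}{a}=\sum_{i<j}\frac{(\rho(p_i)-\rho(p_j))^2}{3a}+\frac1{3a}\Big(\sum_i\big(\rho(p_i)-\rho(p)\big)\Big)^2,$$
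and the last term is $\frac a3(1-aK)^2$ by (\ref{eqn slopes}). So the second sum in (\ref{eqn tau1}) decreases by this amount. Therefore
$$12\big(\tau(\ga_{p,a})-\tg\big)=a+2a^2K+2a^3\sum_ik_i^2-a(1-aK)^2,$$
which is the stated formula. The inequality holds because
$K^2-2\sum_ik_i^2=4\big(|w_1|^2|w_2|^2-(w_1\cdot w_2)^2\big)\ge0$.
\end{proof}

Thus the length grows to first order in $a$, while the tau constant grows only to second order. This improves the optimal inequality, even though its constant is not known.

\begin{theorem}\label{thm remainder}
Let $\ga$ be a metrized graph. For a vertex $p$ of valence $3$, let $m_p$ be the length of the shortest edge at $p$. Then
$$\tg\ \ge\ c_\tau\,\elg+9c_\tau^2\sum_{p\text{ of valence }3}m_p .$$
\end{theorem}
\begin{proof}
A circle shows that $c_\tau\le\frac1{12}$. So the numbers $a_p=3c_\tau m_p$ are at most $\frac{m_p}4$, and the corresponding $Y$-shaped graphs are disjoint. Replace them by triangles, one after the other, and call the result $\ga'$. At $p$ we have $K\le 3/m_p$, since $k_i\le 1/L_i$, and the earlier replacements do not change $K$. By Proposition \ref{prop wye},
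$$\tg+\sum_p\frac{a_p^2}{m_p}\ \ge\ \tau(\ga')\ \ge\ c_\tau\Big(\elg+6\sum_pa_p\Big).$$
Substituting the value of $a_p$ gives the result.
\end{proof}

\begin{corollary}\label{cor ratio}
Let $\ga$ be a cubic graph in which the lengths of any two adjacent edges differ by a factor of at most $D$. Then
$\tg\ge\big(c_\tau+6c_\tau^2/D\big)\elg$.
\end{corollary}
\begin{proof}
The three lengths at $p$ add up to at most $3Dm_p$. Summing over $p$ gives $2\elg\le3D\sum_pm_p$.
\end{proof}

Since $c_\tau>0$ by \cite{W}, the factor $D$ must tend to infinity along any sequence of cubic graphs with $\tg/\elg\to c_\tau$.

\section{The tau constants of edge-transitive graphs and of graphs of small genus}\label{sec symmetric}

\begin{theorem}\label{thm transitive}
Let $G$ be an edge-transitive graph. Among all edge lengths on $G$, the ratio $\tg/\elg$ is smallest for equal lengths. In particular, for arbitrary lengths,
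$$\tg\ge\frac1{12}\Big(\frac ge\Big)^2\elg,$$
and $\tg>\frac{1}{108}\elg$ if all valences are at least $3$.
\end{theorem}
\begin{proof}
The first statement is Corollary \ref{cor average} for the full automorphism group. For equal lengths, the bound is Baker's theorem \cite[Theorem 2.24]{C1}. If all valences are at least $3$, then $v\le\frac23e$, so $g>\frac e3$.
\end{proof}

\begin{corollary}\label{cor complete}
Let $\ga$ be a complete graph on $v\ge2$ vertices with arbitrary edge lengths. Then
$$\tg\ge\Big(\frac1{12}\big(1-\frac2v\big)^2+\frac2{v^3}\Big)\elg\ge\frac{23}{500}\elg .$$
\end{corollary}
\begin{proof}
By \cite[Proposition 2.16]{C1}, the middle term is the value for equal lengths, and it is at least the last term.
\end{proof}

Next we consider all graphs of a given small genus. The new case is genus $4$. For genus $2$ and $3$, compare \cite[Proposition 8.10]{C1} and \cite{C4}.

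\begin{theorem}\label{thm genus}
The minimum of $\tg/\elg$ over all metrized graphs of genus $2$, $3$ and $4$ is
$$\frac7{108},\qquad\frac5{96},\qquad\frac{43}{972},$$
respectively. It is attained by the $3$-banana graph, by $K_4$ and by $K_{3,3}$, with equal edge lengths.
\end{theorem}
\begin{proof}
A bridge contributes a quarter of its length to $\tg$, so we may assume that there are no bridges. If $e_i$ and $e_j$ form an edge cut, then $x_i=\pm x_j$ on $H$. By Theorem \ref{thm djs}, we can then contract $e_j$ and add its length to $e_i$ without changing $\tg$, $\elg$ or the genus. So we may assume that the graph is $3$-edge-connected. Every such graph of genus at least $2$ is a contraction of a $3$-edge-connected cubic graph of the same genus \cite[Appendix]{CV}. The cubic graphs in question are the $3$-banana graph, $K_4$, $K_{3,3}$ and the triangular prism. It remains to minimize over non-negative lengths on these four graphs.

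The first three are edge-transitive, so we may take all lengths equal to $1$. The $3$-banana graph then has $\tg=\frac7{36}$, and $K_4$ has $\tg=\frac5{16}$, by \cite[Propositions 8.10 and 2.16]{C1}. In $K_{3,3}$, the resistance is $\frac59$ between adjacent vertices and $\frac23$ between distinct vertices on the same side. Thus $F_i=\frac49$ and $\kappa(p)=\frac16$, and (\ref{eqn tau2}) gives
$$\tg=\frac9{12}\cdot\frac{16}{81}+\frac1{12}\Big(3\cdot\frac59+2\cdot\frac23\Big)=\frac{43}{108}.$$
Dividing by the total lengths gives the three stated values.

For the prism, Corollary \ref{cor average} lets us assume that the six sides of the triangles have length $3a$, and that the other three edges have length $1-2a$, where $0\le a\le\frac12$. For $0<a<\frac12$, this graph is obtained by applying the operation of \S\ref{sec wye} at both vertices of the $3$-banana graph with unit lengths, on which $k_i=\frac23$. By Proposition \ref{prop wye} and continuity,
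$$\elg=3+12a,\qquad \tg=\frac7{36}+\frac43a^2-\frac29a^3\ \ge\ \frac7{36}+\frac{11}9a^2 .$$
Hence $\tg-\frac{43}{972}\elg\ge\frac1{81}(5-43a+99a^2)$. This is positive, since $43^2<4\cdot5\cdot99$.
\end{proof}

\section{The tau constant and iterated graph immersions}\label{sec immersion}

In this section we find the best constant for classes of graphs of unbounded genus.

A \emph{two-terminal graph} is a connected graph with two distinct marked vertices. For a two-terminal metrized graph $\beta$, we write $r(\beta)$ for the resistance between the terminals. Suppose that each edge $e_i$ of $\ga$ is replaced by a two-terminal metrized graph $\beta_i$ with $r(\beta_i)=L_i$, and let $\widetilde\ga$ be the result. Resistances between vertices of $\ga$ are unchanged. Cinkir's immersion formula \cite[Theorem 4.9]{C1}, written without normalization, is
\begin{equation}\label{eqn immersion}
\tau(\widetilde\ga)=\tg-\frac{\elg}4+\sum_i\tau(\beta_i)+\sum_i\frac{A_{p_i,q_i,\beta_i}}{L_i+R_i}.
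\end{equation}

Let $\mathcal F$ be a non-empty family of two-terminal graphs, each containing a cycle. Let $\overline{\mathcal F}$ be the smallest class of two-terminal metrized graphs with the following properties:
\begin{itemize}
\item It contains all segments, with their end points as terminals.
\item It is closed under connection in series.
\item It contains every graph obtained from a member of $\mathcal F$ by replacing each edge with a member of $\overline{\mathcal F}$.
\end{itemize}
This class is closed under scaling. We define
$$\gamma(\mathcal F)=\inf\ \frac{\tg-\frac14r(\ga)}{\elg-r(\ga)},$$
where $\ga$ runs over the members of $\mathcal F$ with all positive edge lengths. Since $\tg\le\frac14\elg$, we have $\gamma(\mathcal F)\le\frac14$.

\begin{theorem}\label{thm classes}
Let $\gamma=\gamma(\mathcal F)$. Every $\beta\in\overline{\mathcal F}$ satisfies
\begin{equation}\label{eqn induct}
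\tau(\beta)\ \ge\ \gamma\,\ell(\beta)+\Big(\frac14-\gamma\Big)r(\beta).
\end{equation}
Moreover, $\displaystyle\inf_{\beta\in\overline{\mathcal F}}\frac{\tau(\beta)}{\ell(\beta)}=\gamma$.
\end{theorem}
\begin{proof}
For a segment, (\ref{eqn induct}) is an equality. Both sides are additive under connection in series. By the definition of $\gamma$, the inequality holds for each member $\ga$ of $\mathcal F$ with any edge lengths. Suppose that it holds for graphs $\beta_i$ which are substituted into $\ga$, and give $e_i$ the length $r(\beta_i)$. The last sum in (\ref{eqn immersion}) is non-negative, so
\begin{equation*}
\begin{split}
\tau(\widetilde\ga)&\ge\tg-\frac{\elg}4+\gamma\,\ell(\widetilde\ga)+\Big(\frac14-\gamma\Big)\elg\\
&=\gamma\,\ell(\widetilde\ga)+\tg-\gamma\,\elg
\ \ge\ \gamma\,\ell(\widetilde\ga)+\Big(\frac14-\gamma\Big)r(\widetilde\ga).
\end{split}
\end{equation*}
This proves (\ref{eqn induct}) by induction, and it shows that the infimum is at least $\gamma$.

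For the reverse inequality, we iterate the construction used in \cite[Theorem 4.8]{C1}. Fix a member $\ga$ of $\mathcal F$ with $\elg=1$, and write $t=\tg$ and $s=r(\ga)<1$. Let $\beta\in\overline{\mathcal F}$ have length $1$. Replace each edge $e_i$ of $\ga$ by $m$ copies of $\beta$ in series, each scaled to have resistance $L_i/m$. The resulting graph has length $1/r(\beta)$. The integral $A$ is additive in series and scales by the square of the scaling factor \cite[Proposition 4.6 and Remark 4.1]{C1}. So the last sum in (\ref{eqn immersion}) is $O(1/m)$. After scaling to length $1$, we obtain $\beta'\in\overline{\mathcal F}$ with
$$r(\beta')=s\,r(\beta),\qquad \tau(\beta')=\tau(\beta)-\Big(\frac14-t\Big)r(\beta)+O\Big(\frac1m\Big).$$
Start from the unit segment and repeat this $n$ times, choosing $m$ large at each step. The resulting tau constant is as close as we wish to $\frac14-(\frac14-t)(1+s+\dots+s^{n-1})$. As $n\to\infty$, this tends to $\frac{t-s/4}{1-s}$. Hence the infimum is at most $\gamma$.
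\end{proof}

Since
$$\frac{\tg-\frac14r(\ga)}{\elg-r(\ga)}=\frac14-\frac{\frac14\elg-\tg}{\elg-r(\ga)},$$
Corollary \ref{cor average} shows that $\gamma(\mathcal F)$ can be computed from edge lengths that are invariant under all automorphisms preserving the pair of terminals. Let $W_4$ be the wheel with four spokes.

\begin{corollary}\label{cor minors}
Let $\ga$ be a metrized graph.
\begin{enumerate}
\item[(i)] If $\ga$ has no $K_4$ minor, then $\tg>\frac1{36}\elg$.
\item[(ii)] If $\ga$ has no $W_4$ minor, then $\tg>\frac{\sqrt5-2}{12}\elg$.
\end{enumerate}
Both constants are best possible.
\end{corollary}
\begin{proof}
Let $P$ consist of two parallel edges between the terminals. Let $B$ be $K_4$ with one edge deleted, with the ends of that edge as terminals.

For $P$ we may take both lengths equal to $1$. Then $\tau=\frac16$, $r=\frac12$ and $\ell=2$, so $\gamma(\{P\})=\frac1{36}$.

For $B$ we may give the four outer edges length $1$ and the inner edge length $u$. Then $r=1$ and $\ell=4+u$. Deleting the inner edge leaves a circle of length $4$. By \cite[Corollaries 5.3 and 8.5]{C1},
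$$\tau=\frac13+\frac u{12}-\frac16+\frac1{6(1+u)},\qquad\text{so}\qquad
\frac{\tau-\frac14r}{\ell-r}=\frac{1+u^2}{12(1+u)(3+u)}.$$
The derivative of this function has the sign of $u^2+u-1$. Its minimum is at $u=\frac{\sqrt5-1}2$, and it equals $\frac{\sqrt5-2}{12}<\frac1{36}$.

We now use two standard facts from graph theory; see \cite{O}. A $2$-connected graph is built by $2$-sums from cycles, banana graphs and simple $3$-connected graphs, and it has a given simple $3$-connected graph as a minor exactly when one of these pieces does. Every simple $3$-connected graph has a $K_4$ minor, and by Tutte's wheel theorem every such graph other than $K_4$ has a $W_4$ minor. Hence each block of a graph with no $K_4$ minor, with the ends of an edge as terminals, belongs to $\overline{\{P\}}$. Here loops are subdivided first. Conversely, no member of $\overline{\{P\}}$ has a $K_4$ minor. The same statements hold for $W_4$ and $\overline{\{P,B\}}$. Since $\tau$ and $\ell$ are additive over blocks, the result follows from Theorem \ref{thm classes}.
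\end{proof}

\section{The tau constants of cubic graphs with nearly equal edge lengths}\label{sec girth}

For cubic graphs, the bound $\frac1{108}$ holds if the lengths are equal, and it holds for all lengths if the graph is edge-transitive. We now show that neither hypothesis can be relaxed much, even when the girth is large.

Fix $n\ge3$. For $u>0$, put $\nu_j=2-2\cos\frac{2\pi j}n$ and
$$m=m_n(u)=\frac1n\sum_{j=0}^{n-1}\frac{u}{u+\nu_j}.$$
This function increases strictly from $\frac1n$ to $1$. Assume that $m<\frac12$, and set
$$b=\frac{1-m}{1-2m},\qquad s=ub.$$

The group $\Pi=\langle\alpha,\sigma\mid\alpha^n=\sigma^2=1\rangle$ is residually finite. Choose a decreasing sequence of normal subgroups $N_k$ of finite index with trivial intersection. Let $T$ be the Cayley graph of $\Pi$, and let $\ga_k$ be that of $\Pi/N_k$. We call the edges given by $\sigma$ \emph{legs}, and we give them length $1$. We call the edges given by $\alpha$ \emph{sides}, and we give them length $s$. Thus $T$ consists of $n$-gons joined by legs in the pattern of a tree. For large $k$, the graph $\ga_k$ is cubic and vertex-transitive, and it has girth $n$. Its balls of any fixed radius eventually agree with those of $T$.

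\begin{lemma}\label{lem limit}
With the notation above,
$$\lim_{k\to\infty}\frac{\tau(\ga_k)}{\ell(\ga_k)}=\frac1{12}\cdot\frac{(1-2m)^2+2sm^2}{1+2s}.$$
\end{lemma}
\begin{proof}
Consider an $n$-gon with sides $s$ in which every vertex is joined to a common ground by a resistor $b$. Its Laplacian has eigenvalues $\nu_j/s+1/b$. By Fourier expansion, the resistance from a vertex to the ground is $bm$, and the resistance between adjacent vertices is $s(1-m)$. If the resistor at one vertex is removed, the resistance from that vertex to the ground becomes
$$\Big(\frac1{bm}-\frac1b\Big)^{-1}=\frac m{1-2m}=b-1.$$
So a grounded resistor $b$ is equivalent to a leg followed by an $n$-gon whose other $n-1$ vertices carry grounded resistors $b$. Apply this replacement to all grounded resistors, $M$ times in succession. We obtain a finite part of $T$ with grounded resistors on its boundary. In this network, the resistance across a side of the first $n$-gon is $s(1-m)$. The resistance across a leg at the first $n$-gon is $\frac{2(b-1)}{1+2(b-1)}=2m$.

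Send a unit current between the ends of one of these two edges, and let $f$ be the potential, with value $0$ at the ground. Extend $f$ by $0$ to the other vertices of $T$. This changes its energy by at most $\sum h^2$, where $h$ runs over the potentials of the vertices carrying grounded resistors. In each further replacement, a value $h$ gives rise to $n-1$ values of the same sign. They add up to $h$ by conservation of current, and each has absolute value at most $\frac{b-1}{b}|h|$ by the maximum principle. Hence $\sum h^2\to0$ as $M\to\infty$.

For fixed $M$ and large $k$, we can regard $f$ as a function on $\ga_k$. Let $r_{\rm leg}$ and $r_{\rm side}$ be the resistances across a leg and a side of $\ga_k$. They do not depend on the chosen leg or side. Dirichlet's principle gives
$$\liminf_k r_{\rm leg}\ge2m,\qquad\liminf_k r_{\rm side}\ge s(1-m).$$
If $\ga_k$ has $v_k$ vertices, then (\ref{eqn foster}) says that $\frac12r_{\rm leg}+\frac1sr_{\rm side}=1-\frac1{v_k}$. So both resistances converge to these lower bounds. Thus $F_i\to1-2m$ on legs and $F_i\to m$ on sides.

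We have $\ell(\ga_k)=v_k(\frac12+s)$, so the first term of (\ref{eqn tau2}) gives the stated limit. By vertex-transitivity, $\kappa(p)=1/v_k$. Hence the second term lies between $0$ and half the diameter of $\ga_k$. Balls in $T$ grow exponentially. Placing disjoint balls of a fixed large radius along a geodesic of $\ga_k$ shows that the diameter is $o(v_k)$. This completes the proof.
\end{proof}

\begin{remark}
For $n=3$ and $u=\frac17$, the limit is $\frac{59}{7260}$, the value found by Wang \cite{W}. The estimate of the second term by half the diameter also appears in \cite{W}.
\end{remark}

\begin{theorem}\label{thm girth}
For every $n\ge4$ there is a vertex-transitive cubic metrized graph $\ga$ of girth $n$, with edge lengths $1$ and $s_n$, such that
$$\tg<\frac{\elg}{108}.$$
The lengths can be chosen so that $s_n\to1$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Let $0<q<1$ satisfy $q+q^{-1}=2+u$. Summing the Poisson kernel over the $n$-th roots of unity gives
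$$m_n(u)=\sqrt{\frac u{u+4}}\cdot\frac{1+q^n}{1-q^n}.$$
Since $n\ge4$, there is a unique $u_n>0$ with $m_n(u_n)=\frac13$. The formula shows that $u_n<\frac12$ and that $u_n\to\frac12$. At $u=u_n$ we have $b=2$ and $s=2u_n<1$.

Now take $u$ slightly larger than $u_n$, and write $m=\frac13+d$ with $d>0$. Then
$$(1-2m)^2+2sm^2-\frac{1+2s}9=-\frac43(1-s)d+(4+2s)d^2 .$$
This is negative if $u$ is close enough to $u_n$. Choose such a $u$ for which also $2u_n<s<1$. By Lemma \ref{lem limit}, we can take $\ga=\ga_k$ with $k$ large.
\end{proof}

\section{The tau constant and the first eigenvalue}\label{sec eigen}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Laplacian on $\ga$ with respect to $\mu_{can}$. By \cite{BR}, the numbers $1/\lambda_n$ are the non-zero eigenvalues of the integral operator on $L^2(\ga,dx)$ whose kernel is the Green's function
$$g_{\mu_{can}}(x,y)=\tg-\frac12r(x,y),$$
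and their sum is $\tg\elg$.

\begin{theorem}\label{thm eigen}
For every metrized graph $\ga$,
$$\frac1{\tg\,\elg}\ \le\ \lambda_1\ \le\ \frac3{2\,\tg^2}.$$
In particular, $\lambda_1\le\frac3{2c_\tau^2}<\infty$ for all metrized graphs of total length $1$.
\end{theorem}
\begin{proof}
The first inequality follows from the trace formula, as noted in \cite{BR}. For the second, write $\tau=\tg$. Resistance is at most path distance, so $g_{\mu_{can}}(x,y)\ge\tau-\frac12d(x,y)$. For $0\le t\le2\tau\le\frac12\elg$, the ball of radius $t$ about $x$ has length at least $t$. Therefore, for every $x$,
$$\int_\ga g_{\mu_{can}}(x,y)^2dy\ \ge\ \int_0^{2\tau}\Big(\tau-\frac t2\Big)^2dt=\frac23\tau^3 .$$
Integrating over $x$ gives
$$\frac23\tau^3\elg\ \le\ \sum_n\frac1{\lambda_n^2}\ \le\ \frac1{\lambda_1}\sum_n\frac1{\lambda_n}=\frac{\tau\,\elg}{\lambda_1}.$$
This is the second inequality. The last statement follows because $c_\tau>0$ by \cite{W}.
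\end{proof}

\end{document}
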